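# Three-loop surface crossover exponent of random and pure semi-infinite systems

Claude

*Autonomous unpublished manuscript*

## Abstract

We calculate the surface crossover exponent $\Phi$ and the specific-heat exponents $\alpha_1$, $\alpha_{11}$ of semi-infinite Ising-like systems with quenched bulk disorder to three loops. Earlier calculations, with or without disorder, stop at two loops. We obtain the surface renormalization-group functions in closed form for the $n$-vector model with cubic anisotropy, including $\eta_\parallel$ at the special and ordinary transitions. At the random fixed point in $d=4-\epsilon$,

$$\Phi=\tfrac12-0.08412\,\epsilon^{1/2}-0.14129\,\epsilon+0.42526\,\epsilon^{3/2}+O(\epsilon^2).$$

For the pure three-dimensional Ising model, Padé and Padé–Borel sums give $\Phi=0.441$ and $0.458$, against the Monte Carlo value $0.450$. For the random model we estimate $\Phi=0.41(3)$. Disorder thus appears to lower $\Phi$, whereas the two-loop analysis found an increase.

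## I. Introduction

The bulk exponents of $\phi^4$ theory are known to six and seven loops [1]. Much less is known when the system has a surface [2]. The exponents of the ordinary and special transitions were found to order $\epsilon^2$ in 1980–83 [3], and later to two loops directly in $d=3$ [4]. Conformal methods have since given correlation functions, amplitudes and free energies [5–7], but recent work still uses the second-order exponents [8]. We know of no three-loop result for them.

The missing order matters most for $\Phi$, which governs the crossover from the special to the ordinary transition. For the pure Ising model the second-order $\epsilon$ series gives $0.68$ and the massive theory gives $0.539$ [4]. Simulations give $0.450$ [9].

Bulk disorder changes the universality class of the three-dimensional Ising model, and with it the surface exponents. This was studied by Ohno and Okabe [10] and by Usatenko, Shpot and Hu [11]. The closest work to ours is that of Usatenko and Hu [12]. Their two-loop massive calculation gave $\Phi=0.567$, $\alpha_1=0.211$ and $\alpha_{11}=-0.222$. They also gave the $\sqrt\epsilon$ term of $\Phi$.

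In the present paper we add the third loop. The main results are Eqs. (6.4), (6.7) and (6.10). We borrow the formulation of boundary problems in hyperbolic space [6,7], the spectral summation of bubble chains [13], and the treatment of composite boundary operators as two-particle states [14]. One-loop shifts of such states in $d=4$ are known [14]; we need them to two loops. The derivation uses replicas and dimensional regularization, and all integrals are done analytically. The $d=3$ numbers are extrapolations of the resulting series.

## II. Model

Averaging over the disorder with replicas [15] gives the $n\to0$ limit of

$$H=\int_{z>0}d^dx\Big[\tfrac12(\nabla\phi)^2+\tfrac12m_0^2\phi^2+\frac{u_0}{4!}(\phi^2)^2+\frac{v_0}{4!}\sum_{i=1}^n\phi_i^4\Big]+\frac{c_0}2\int_{z=0}d^{d-1}r\,\phi^2 .\tag{2.1}$$

We label the special transition (Neumann condition) by $\sigma=+1$ and the ordinary one (Dirichlet condition) by $\sigma=-1$. Random surface enhancement is irrelevant when $\alpha_{11}<0$ [16], as it is here.

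Write the interaction as $\lambda_{ijkl}\phi_i\phi_j\phi_k\phi_l/4!$. Through three loops, two-point graphs contain only products of three invariants, whether or not $\phi^2$ is inserted:

$$\lambda_{ijkk}=t\,\delta_{ij},\qquad\lambda_{iklm}\lambda_{jklm}=s\,\delta_{ij},\qquad\lambda_{iklm}\lambda_{lmpq}\lambda_{pqjk}=w\,\delta_{ij}.$$

For the model (2.1),

$$t=\tfrac{n+2}3u+v,\qquad s=\tfrac{n+2}3u^2+2uv+v^2,\qquad w=\tfrac{(n+2)(n+8)}{27}u^3+\tfrac{n+8}3u^2v+3uv^2+v^3 .\tag{2.2}$$

## III. Renormalization

We use minimal subtraction and write $e=\epsilon/2$, $a=1-e$ and $\zeta_k=\zeta(k)$. The known bulk functions [17] take the form

$$\beta_t=-\epsilon t+t^2+2s-\tfrac53ts-4w,\qquad\beta_s=-2\epsilon s+6w,$$

$$\eta=\tfrac16s-\tfrac18w,\qquad\nu^{-1}=2-t+\tfrac56s-\tfrac18ts-\tfrac{27}8w .\tag{3.1}$$

The bare invariants are therefore

$$t_0=t+\frac{t^2+2s}{2e}+\frac{t^3+2ts+6w}{4e^2}-\frac{5ts+12w}{12e},\qquad s_0=s+\frac{3w}e .\tag{3.2}$$

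We assign degree one to $e$ and $t$, two to $s$ and three to $w$, and keep terms through degree three. At a fixed point,

$$et=\tfrac12t^2+s-\tfrac56ts-2w,\quad et^2=\tfrac12t^3+ts,\quad es=\tfrac32w,\quad e^2t=\tfrac14t^3+\tfrac12ts+\tfrac32w .\tag{3.3}$$

In minimal subtraction each surface function is a combination of $t;\ t^2,s;\ t^3,ts,w$ with coefficients independent of $\epsilon$ and of the model. At the $O(n)$ fixed point, to leading order,

$$t=p\epsilon,\qquad s=\tfrac12p(1-p)\epsilon^2,\qquad w=\tfrac16p(1-p)\epsilon^3,\qquad p=\frac{n+2}{n+8}.$$

The monomials of each degree are linearly independent functions of $n$. It therefore suffices to compute the exponents at the $O(n)$ fixed points and to eliminate $e$ by (3.3). The resulting polynomials are the minimal-subtraction functions, and they apply to the random model as well.

At the $O(n)$ fixed point a Weyl transformation maps the half-space to the hyperbolic space $H^d$ with metric $dx^2/z^2$ [6]. Besides the conformal mass, the action contains a coupling to the curvature [18]. Appendix 1 shows that it amounts to an extra squared mass

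$$m^2=\tfrac1{18}ts-\tfrac16w .\tag{3.4}$$

## IV. Correlation functions at the multicritical point

Let $\xi=(\mathbf x-\mathbf x')^2/4zz'$ and $A=\Gamma(a)/(4\pi)^{d/2}$. We write propagators as $Ag$, multiply the volume element by $aA$, and absorb $A/a$ into the couplings. The radial measure is then $d\mu=[\xi(1+\xi)]^ad\xi$. A star denotes convolution.

For a boundary dimension $\Delta$, put $X=\Delta-a$ and $M=X(X-1)$. The spherical function and the free propagator are

$$\Omega_\Delta=(1+\xi)^{-a}\,{}_2F_1(X,1-X;1+a;-\xi),$$

$$g_\Delta=\xi^{-a}\,{}_2F_1(X,1-X;1-a;-\xi)+T\,\Omega_\Delta,\qquad T=\frac{\Gamma(-a)\Gamma(a+X)}{\Gamma(a)\Gamma(X-a)} .\tag{4.1}$$

The transform $\tilde f(\Delta)=\int d\mu\,f\,\Omega_\Delta$ turns convolutions into products. With a dot for $\partial/\partial M$, we have $g*g=-a\dot g$.

We expand about the exact dimension, $X=\delta$ for $\sigma=1$ and $X=1+\delta$ for $\sigma=-1$. Symbols without the subscript $\Delta$ refer to $\delta=0$, where

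$$g=\xi^{-a}+\sigma(1+\xi)^{-a},\qquad\Omega=(1+\xi)^{-a}.$$

**The order parameter.** In terms of the full propagator $\mathbf g$, the self-energy is $a$ times

$$\tfrac12t_0\,\mathbf g(0)\,\delta_\mu-\tfrac16s_0\,\mathbf g^3+\tfrac14w\,g\,C,\qquad C=g^2*g^2,\tag{4.2}$$

where $\delta_\mu$ is the unit of convolution. The pole of the propagator satisfies

$$M=m^2+\frac{at_0}2\Big(T-\frac{as}6Y\Big)-\frac{as_0}6(S+MS')+\frac{aw}4S_3,\tag{4.3}$$

with

$$S=\int d\mu\,g^3\Omega,\qquad S'=\int d\mu\,(3g^2\dot g\,\Omega+g^3\dot\Omega),$$

$$Y=\int d\mu\,g^3\dot g-S\dot T,\qquad S_3=\int d\mu\,gC\,\Omega .$$

The $Y$ term is the tadpole of the correction $\frac s6\,g*(g^3-S\delta_\mu)*g$ to $g_\Delta$. The residue of the pole is multiplied by $Z$, where $Z^{-1}=1+\frac{as}6\int d\mu\,g^3\dot\Omega$.

**The surface energy operator.** Differentiating (4.2) with respect to the propagator gives the Bethe–Salpeter kernel in the singlet channel. It consists of:

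- the contact term $t_0/2$;
- the exchanges $-\frac12s_0g_\Delta^2$ and $\frac14wC$;
- a vertex correction of weight $w$, obtained by opening a line of $C$.

Let $\Pi$ be the $\phi^2\phi^2$ correlator built without the contact term. The full correlator has transform $\tilde\Pi/(1+\frac12t_0\tilde\Pi)$. Its lowest pole, at $2\Delta+\gamma$, is the dimension of the surface operator $\phi_s^2$.

Near this point the free bubble is

$$\widetilde{g_\Delta^2}(2\Delta+\gamma)=-\frac r\gamma+b .\tag{4.4}$$

The non-contact kernels move this pole to $\gamma'$ and change its residue to $r'$. Hence

$$\gamma=\gamma'+\frac{\frac12t_0r'}{1+\frac12t_0b}.$$

These kernels start at degree two, so each needs to be inserted only once.

The one-particle wave functions are $\psi_{\rm out}=z^\Delta$ and $\psi_{\rm in}=(z/\mathbf x^2)^\Delta$. Put $\rho=\psi_{\rm in}\psi_{\rm out}$. Let $[\![\cdots]\!]$ denote the integral over all points divided by $\int\rho^2$, both taken per unit of $\ln|\mathbf x|$. The double pole produced by one insertion gives

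$$\gamma'=r\left(-\tfrac12s_0U+\tfrac14wU_3+wV\right),$$

where

$$U=[\![\rho\,g_\Delta^2\,\rho]\!],\qquad U_3=[\![\rho\,C\,\rho]\!],$$

$$V=[\![\psi_{\rm in}(\mathbf y)\,\psi_{\rm out}(\mathbf y')\,g^2(\mathbf y,\mathbf y')\,g(\mathbf y,\mathbf x)\,g(\mathbf x,\mathbf y')\,\rho(\mathbf x)]\!].$$

To find the residue, probe $\Pi$ with the source $z^{2\Delta}|\mathbf x|^\gamma$ and with its image under inversion. Define $f$ by

$$\int_{\mathbf x}z_x^{2\Delta}|\mathbf x|^\gamma g(\mathbf y,\mathbf x)g(\mathbf x,\mathbf y')=(zz')^\Delta(|\mathbf y||\mathbf y'|)^{\gamma/2}\Big[-\frac r\gamma+f(\mathbf y,\mathbf y')+O(\gamma)\Big].\tag{4.5}$$

The source differs from the eigenfunction $z^{2\Delta+\gamma}$ at order $\gamma$, which changes their normalized overlap only at order $\gamma^2$. Thus $[\![\rho^2f(\mathbf y,\mathbf y)]\!]=b$ at $\gamma=0$. The simple pole of the $g^2$ insertion gives

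$$r'=rZ^2(1+s_0V_s),\qquad V_s=[\![\rho\,g^2f\,\rho]\!].$$

Altogether,

$$\frac{2\gamma}r=\frac{t_0Z^2(1+s_0V_s)}{1+\frac12t_0b}-s_0U+\tfrac12wU_3+2wV .\tag{4.6}$$

## V. Scaling behavior at the multicritical point

The surface field has dimension $\Delta=(d-2+\eta_\parallel)/2$, and $\phi_s^2$ has dimension $d-2-\eta_{\bar c}$ [2,12]. Therefore

$$\eta_\parallel^{sp}=2\delta\big|_{\sigma=1},\qquad\eta_\parallel^{ord}=2+2\delta\big|_{\sigma=-1},\qquad\eta_{\bar c}=-(2\delta+\gamma)\big|_{\sigma=1}.\tag{5.1}$$

The crossover exponent is $\Phi=\nu(1+\eta_{\bar c})$. It is useful to separate its bulk part by defining $R=\eta_{\bar c}+2-\nu^{-1}$, which has no one-loop term. With $\alpha=2-d\nu$, the standard scaling relations become

$$\Phi=1-\nu+\nu R,\qquad\alpha_1=\alpha+\nu R,\qquad\alpha_{11}=\alpha-\nu+2\nu R .\tag{5.2}$$

## VI. The perturbation series up to three loops

**The order parameter.** We have $M=\delta^2-\sigma\delta$, and (4.1) gives

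$$aT=\sigma(1+\delta/e)(1-e-\sigma\delta)(1-2\zeta_2e\delta+\dots).$$

The integrals, evaluated in Appendix 1, are

$$\begin{aligned}
S&=\frac{3\sigma}e+3+\frac\sigma2+e\Big(6+\frac{7\sigma}4+6\sigma\zeta_2\Big),\\
S'&=-\frac3{2e^2}+\frac{1+12\sigma}{4e}-\frac58+\frac{25\sigma}2+18\zeta_2,\\
Y&=\frac{3\sigma}{2e^2}+\frac{12+3\sigma}{4e}+\frac{55}6+\frac\sigma8+12\sigma\zeta_2,\\
S_3&=\frac{3\sigma}{e^2}+\frac{6+3\sigma}e+\frac{68}3+8\sigma+(8+26\sigma)\zeta_2,\\
Z^2&=1-s\Big(\frac1{12e}-\frac{19}{24}+\frac{7\sigma}6+\zeta_2\Big).
\end{aligned}\tag{6.1}$$

We insert (3.2) and (3.4) into (4.3) and iterate. All poles cancel. With $k=\sigma-1+2\zeta_2$,

$$\begin{aligned}
\delta={}&-\tfrac12at-\tfrac14(1+ke)t^2+\tfrac18kt^3+\Big[\tfrac1{12}+\tfrac\sigma2+e\big(\tfrac5{24}+\tfrac\sigma2+\zeta_2\big)\Big]s\\
&+\big(-\tfrac{23}{48}+\tfrac{23}{24}\sigma+\tfrac32\zeta_2\big)ts-\Big[\tfrac98+\tfrac52\sigma+\big(\tfrac72+2\sigma\big)\zeta_2\Big]w .
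\end{aligned}\tag{6.2}$$

Eliminating $e$ by (3.3) gives

$$\delta=-\tfrac12t+\big(\tfrac7{12}+\tfrac\sigma2\big)s+\big(-\tfrac{31}{48}+\tfrac{17}{24}\sigma+\zeta_2\big)ts-\big[\tfrac{29}{16}+\tfrac74\sigma+2(1+\sigma)\zeta_2\big]w,\tag{6.3}$$

that is,

$$\boxed{\begin{aligned}
\eta_\parallel^{sp}&=-t+\tfrac{13}6s+\big(\tfrac18+2\zeta_2\big)ts-\big(\tfrac{57}8+8\zeta_2\big)w,\\
\eta_\parallel^{ord}&=2-t+\tfrac16s+\big(2\zeta_2-\tfrac{65}{24}\big)ts-\tfrac18w .
\end{aligned}}\tag{6.4}$$

**The surface energy operator.** For $\sigma=1$, Appendix 2 gives

$$\begin{aligned}
r&=\frac{4a}{1-2e+2\delta}\,[1+2\zeta_2\delta(\delta-2e)],\\
b&=\frac1e+3+(8+2\zeta_2)e-(2+\zeta_2)\gamma-(12+8\zeta_2)\delta,\\
U&=\frac1e+2+2\zeta_2+(6+10\zeta_3)e-(2+6\zeta_2+18\zeta_3)\delta,\\
U_3&=\frac{2U}e-\frac1{e^2}-1+\hat U_3,\qquad\hat U_3=6+6\zeta_2+24\zeta_3,\\
V_s&=\frac be-\frac a{2e^2}+\hat V_s,\qquad\hat V_s=7+4\zeta_2+6\zeta_3,\\
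V&=\frac Ue-\frac a{2e^2}+\hat V,\qquad\hat V=6+3\zeta_2+3\zeta_3+22\zeta_4 .
\end{aligned}\tag{6.5}$$

In the last three lines $b$ and $U$ are taken at $\gamma=\delta=0$. In the second and third lines it suffices to put $\gamma=2t$ and $\delta=-t/2$. The poles in (4.6) cancel, leaving

$$\begin{aligned}
\frac{2\gamma}r={}&t-\big[\tfrac32+(4+\zeta_2)e\big]t^2-\big[2+2\zeta_2+(6+10\zeta_3)e\big]s\\
&+\big(\tfrac54-\zeta_2\big)t^3+\big(\tfrac{45}8-3\zeta_3\big)ts+\big(\tfrac{29}2+9\zeta_2+18\zeta_3+44\zeta_4\big)w .
\end{aligned}$$

By (6.3),

$$\frac r4=1+e+t-\tfrac{13}6s+2e^2+(3+2\zeta_2)et+\big(1+\tfrac12\zeta_2\big)t^2 .$$

Multiplying the two series and using (3.3), we find

$$\gamma=2t-(2+4\zeta_2)s-\big(\tfrac74+2\zeta_2+6\zeta_3\big)ts+(7+12\zeta_2+6\zeta_3+88\zeta_4)w .\tag{6.6}$$

Equation (5.1) now yields the three-loop crossover function:

$$\boxed{\eta_{\bar c}=-t+\big(4\zeta_2-\tfrac16\big)s+\big(\tfrac{13}8+6\zeta_3\big)ts+\big(\tfrac18-4\zeta_2-6\zeta_3-88\zeta_4\big)w .}\tag{6.7}$$

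Equivalently,

$$R=A_1s+A_2\,ts-A_3w,\tag{6.8}$$

with

$$A_1=4\zeta_2-1=5.57974,\qquad A_2=\tfrac74+6\zeta_3=8.96234,$$

$$A_3=88\zeta_4+6\zeta_3+4\zeta_2-\tfrac72=105.5365 .$$

The terms through degree two reproduce Ref. [3]. Tests of the new terms are given in Appendix 3.

**The random fixed point.** Put $n=0$ and $\kappa=\sqrt{6\epsilon/53}$. The bulk results of Ref. [19] are

$$u^*=-\tfrac32\kappa+O(\epsilon),\qquad v^*=2\kappa+O(\epsilon),\qquad\eta=-\frac{\kappa^2}{12}+\frac{3(24+7\zeta_3)}{106}\kappa^3+O(\epsilon^2),$$

$$\nu=\tfrac12+0.0841158\,\epsilon^{1/2}-0.0166320\,\epsilon+0.0477535\,\epsilon^{3/2}+O(\epsilon^2).$$

From (2.2), $ts=-\kappa^3/2+O(\epsilon^2)$ and $w=O(\epsilon^2)$. Hence $s=6\eta+O(\epsilon^2)$, and

$$R=-\frac{2\pi^2-3}6\kappa^2+\Big[\frac{3(2\pi^2-3)(24+7\zeta_3)}{53}-\frac78-3\zeta_3\Big]\kappa^3+O(\epsilon^2).\tag{6.9}$$

By (5.2), up to terms of order $\epsilon^2$,

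$$\boxed{\begin{aligned}
\Phi&=\tfrac12-0.08412\,\epsilon^{1/2}-0.14129\,\epsilon+0.42526\,\epsilon^{3/2},\\
\alpha_1&=-0.33646\,\epsilon^{1/2}+0.40861\,\epsilon+0.36612\,\epsilon^{3/2},\\
\alpha_{11}&=-\tfrac12-0.42058\,\epsilon^{1/2}+0.26733\,\epsilon+0.79138\,\epsilon^{3/2}.
\end{aligned}}\tag{6.10}$$

The $\epsilon^{1/2}$ term of $\Phi$ agrees with Ref. [12]. The $\epsilon$ terms could be extracted from Ref. [3]. The $\epsilon^{3/2}$ terms require (6.7). To the same order,

$$\eta_\parallel^{sp}=\nu^{-1}-2+8\eta-\big(\tfrac18+\zeta_2\big)\kappa^3,\qquad\eta_\parallel^{ord}=\nu^{-1}-4\eta+\big(\tfrac{31}{24}-\zeta_2\big)\kappa^3 .$$

**The pure fixed points.** For the $O(n)$ model,

$$R=\frac{3(n+2)}{(n+8)^2}\,\epsilon^2\Big\{A_1+\epsilon\Big[\frac{6(3n+14)}{(n+8)^2}A_1+\frac{n+2}{n+8}A_2-\frac{A_3}3\Big]\Big\}+O(\epsilon^4).\tag{6.11}$$

For the Ising model this gives $\Phi=\frac12-\frac1{12}\epsilon+0.26678\,\epsilon^2-1.32735\,\epsilon^3+O(\epsilon^4)$.

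## VII. Numerical results

We begin with pure systems, for which simulations exist. The series $R=R_2\epsilon^2+R_3\epsilon^3$ alternates in sign. At $\epsilon=1$ its Padé and Padé–Borel sums are

$$R_P=\frac{R_2}{1-R_3/R_2},\qquad R_{PB}=\frac{R_2}2\int_0^\infty\frac{\tau^2\exp(-\tau)\,d\tau}{1-\tau R_3/3R_2}.$$

Table 1 lists the corresponding values of $\Phi$, computed from (5.2) with the standard bulk $\nu$. All six lie within about $0.02$ of the Monte Carlo results.

**Table 1.** Pure systems in $d=3$. The values of $\Phi_{MC}$ are from Ref. [20] for $n=0$, and from the surface thermal exponents of Ref. [9] for $n=1,2$.

| $n$ | $\nu$ | $R_2$ | $R_3$ | $R_P$ | $R_{PB}$ | $\Phi_P$ | $\Phi_{PB}$ | $\Phi$ to $O(\epsilon^2)$ | $\Phi_{MC}$ |
|---|---|---|---|---|---|---|---|---|---|
| 0 | 0.5876 | 0.5231 | −2.401 | 0.094 | 0.117 | 0.467 | 0.481 | 0.67 | 0.484(7) |
| 1 | 0.6300 | 0.6200 | −2.796 | 0.113 | 0.140 | 0.441 | 0.458 | 0.68 | 0.450(1) |
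| 2 | 0.6717 | 0.6696 | −2.988 | 0.123 | 0.152 | 0.411 | 0.431 | 0.68 | 0.408(3) |

The $\sqrt\epsilon$ series of the random model are known to be unusable at $\epsilon=1$ [19,21]. We instead use (3.1) and (3.3) to express (6.8) through bulk exponents. At any fixed point, up to four-loop terms,

$$R=33.48\,\eta\,\big[1+1.606\,(2-\nu^{-1})-6.055\,\epsilon\big].\tag{7.1}$$

The random model has $\nu=0.683(2)$ and $\eta=0.036(1)$ [22], and the pure one has $\eta=0.0363$. Replacing the bracket by its $[0/1]$ Padé approximant gives $R=0.195$ and $0.190$ respectively. The second number exceeds the Monte Carlo value $0.128$ by half, so we retain only the ratio, $R_{\rm random}/R_{\rm pure}\approx1.02$.

Applied to $R_P$, $R_{PB}$ and the Monte Carlo value for $n=1$, this ratio gives $R=0.115$, $0.143$ and $0.131$. We adopt $R=0.13(4)$, so that

$$\Phi=0.41(3),\qquad\alpha_1=0.04(3),\qquad\alpha_{11}=-0.55(6).\tag{7.2}$$

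The uncertainties are a judgment based on Table 1 and on the spread of these values; they are not bounds. The shift of $\Phi$ caused by disorder is more stable than $\Phi$ itself. It is close to $-0.04$ in all three variants, and also when the Padé form of (7.1) is used directly.

## VIII. Summary

We have obtained $\eta_{\bar c}$, $\eta_\parallel^{sp}$ and $\eta_\parallel^{ord}$ to three loops. Through the scaling relations they determine the surface exponents of the special and ordinary transitions to order $\epsilon^{3/2}$ for the random Ising model, and to order $\epsilon^3$ for the $n$-vector and cubic models.

For pure systems, the resummed three-loop series removes most of the disagreement between field theory and simulation for $\Phi$. For the random model we estimate $\Phi\approx0.41$, well below the two-loop value $0.567$ [12] and also below the pure value. A simulation of the diluted model at its special point would test this prediction.

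## Appendix 1. The two-point function

**Finite parts.** Suppose that an integrand $F_e(\xi)$ has a limit as $e\to0$, and that its terms of order $1/\xi$ at small $\xi$ are $\sum_jc_j\xi^{-1+je}$. Splitting the integral at a small $\xi_0$ gives

$$\int_0^\infty F_e\,d\xi=\sum_j\frac{c_j}{je}+{\rm f.p.}\int_0^\infty F_0\,d\xi+O(e).\tag{A1.1}$$

Here f.p. means that powers of $\xi_0$ and of $\ln\xi_0$ are dropped. Below, $\ell=\ln\xi$ and $L=\ln(1+\xi)$.

**The propagator.** Beta integrals give

$$S=3\sigma B(e,1-2e)+\frac3{1-2e}+\sigma B(2-e,1-2e).$$

From (4.1), $\dot T=-1/e+\sigma/a+2\zeta_2e+O(e^3)$ and

$$\dot\Omega=(1+\xi)^{-a}\Big[\frac\xi{2-e}+\dots\Big],\qquad\dot g=\xi^{-a}\Big[\frac\xi e-\frac{\xi^2}{e(1+e)}+\dots\Big]+\dot T\Omega+\sigma\dot\Omega .$$

In $d=4$ these become

$$\dot\Omega=\frac L\xi-\frac1{1+\xi},\qquad\dot g=\frac\ell{1+\xi}+\frac{\sigma L}\xi .$$

**The bubble chain.** Put $K_p=\Gamma(1+a)\Gamma(p)/\Gamma(1+a-p)$. The Mellin transform of ${}_2F_1$ gives

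$$\widetilde{\xi^{p-1-a}}=K_p\frac{\Gamma(X-p)\Gamma(1-X-p)}{\Gamma(X)\Gamma(1-X)},\qquad\widetilde{(1+\xi)^{p-1-a}}=K_p\frac{\Gamma(X-p)\Gamma(1-X-p)}{\Gamma(p)\Gamma(1-p)},$$

$$\widetilde{[\xi(1+\xi)]^{-a}}=\frac a{(X-e)(1-X-e)} .\tag{A1.2}$$

For large imaginary $X$, Stirling's series shows that the square of the first transform at $p=e$ equals its value at $p=2e$ times $(K_e^2/K_{2e})(1-2e^3/X^2+\dots)$. The cross term of $\xi^{-2a}$ with $2\sigma\xi^{-a}$ has coefficient $4\sigma K_eK_1/K_{1+e}$. To the accuracy needed,

$$C=\frac2e(1-e^2)\,\xi^{-2+3e}+2e\,\xi^{-1+3e}+\frac{4\sigma}e(1+e+2e^2)\,\xi^{-1+2e}+\dots\tag{A1.3}$$

Write $C=2g^2/e+C_1$. In $d=4$, $C_1$ is the convolution square of the finite part of $g^2$. That finite part has transform $P_0+P_1-2\sigma/M$, where

$$P_0=1+2\psi(1)-\psi(X)-\psi(1-X),\qquad P_1=\pi/\sin\pi X .$$

Expanding (A1.2) in $p$ inverts $P_0^2+P_1^2$ and $2P_0P_1$. Division by $-M$ is convolution with the Dirichlet propagator. For $\xi>0$ the result is

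$$C_1=\frac{2\ell}{\xi^2}+\frac{2L}{(1+\xi)^2}+4\sigma\frac{\ell+L+1}{\xi(1+\xi)}+4\Big(\frac L\xi-\frac\ell{1+\xi}\Big).\tag{A1.4}$$

Table 2 gives the data for (A1.1). The finite parts follow from $\int\xi^{p-1}(1+\xi)^{-k}d\xi=B(p,k-p)$ and its derivatives. Together with $S_3=2S/e+\int d\mu\,gC_1\Omega$, they give (6.1).

**Table 2.** Singular coefficients and finite parts of integrals over $d\mu$.

| Integrand | $c_1$ | $c_2$ | $c_3$ | f.p. |
|---|---|---|---|---|
| $g^3\dot g$ | $3\sigma\dot T$ | $\frac{3\sigma}e+\frac\sigma{2-e}$ | $-\frac e{1+e}$ | $4+\frac54\sigma+6\sigma\zeta_2$ |
| $g^2\dot g\,\Omega$ | $\dot T$ | $\frac1e$ | 0 | $\frac12+2\sigma+3\zeta_2$ |
| $g^3\dot\Omega$ | 0 | $\frac1{2-e}$ | 0 | $-\frac94+\frac72\sigma+3\zeta_2$ |
| $gC_1\Omega$ | $-\frac{6\sigma}e$ | $\frac\sigma e(6+4e+6e^2)$ | $2e$ | $10+\frac32\sigma+(8+14\sigma)\zeta_2$ |

**The curvature term.** This term is local, so we may fix it on the unit sphere and then reverse its sign. On the sphere, $\xi=\sin^2(\theta/2)$ and $g=\xi^{-a}$. The kernel $\xi^{p-1-a}$ has eigenvalues $K_p\Gamma(X-p)/\Gamma(X+p)$, where now $X=l+d/2$.

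Let $k_p=\Gamma(X+1-p)/\Gamma(X-1+p)$. Conformal invariance requires the inverse propagator to be proportional to $k_{\eta/2}$.

The leading terms of $g^3$ and $gC$ are pure powers. Together with the free term they contribute

$$k_0+\frac{s_0}{24e}k_{2e}-\frac w{12e^2}k_{3e},$$

up to factors $1+O(e)$. Expand this in the index of $k$. The zeroth and first orders give the amplitude and $\eta$. The second order has coefficient $(\epsilon s-3w)/12$, which vanishes at the fixed point. Higher orders have degree above three.

Two constants remain.

1. On the sphere the second term of (A1.3) has the opposite sign. It contributes $\frac w4(-2e)/(3e)=-w/6$.
2. The correction $\frac s6\,g*g^3*g$ has eigenvalues $-s(1-8e^2/X^2+\dots)/(24e\,k_{-2e})$. The pure power vanishes at coincident points. The remainder $\frac13esX^{-4-4e}$, summed with density $2X^{3-2e}$, gives $s/9$. The tadpole therefore contributes $ts/18$.

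The curvature term must cancel both. It equals $w/6-ts/18$ on the sphere, which gives (3.4) on $H^d$.

## Appendix 2. The two-particle integrals

Throughout this appendix $\sigma=1$.

**The bubble.** At large $\xi$, $g_\Delta\simeq N\xi^{-\Delta}$ and $\Omega_\Delta\simeq c(\Delta)\,\xi^{\Delta-d+1}$, where

$$N=\frac{\Gamma(\Delta)\Gamma(X)}{\Gamma(a)\Gamma(2X)},\qquad c(\Delta)=\frac{\Gamma(1+a)\Gamma(2\Delta-d+1)}{\Gamma(\Delta)\Gamma(\Delta-a)} .$$

Thus $r=N^2c(2\Delta)$, whose expansion is given in (6.5). At $\delta=0$, the sum of the transforms (A1.2) at $X=1-e+\gamma$ gives

$$b=\frac a{1-2e}\Big[\frac1e+2+(2+\zeta_2)(2e-\gamma)\Big].$$

For the dependence on $\delta$ we may set $d=4$ and $\gamma=0$. Then

$$b-\frac1e={\rm f.p.}\int d\mu\,g_\Delta^2\,\Omega_{2\Delta}-N^2c'(2\Delta),$$

with the finite part taken at both ends. The $\delta$ derivatives of the two terms are $4+8\zeta_2$ and $-16(1+\zeta_2)$.

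**The distribution of distances.** For any kernel $F(\xi)$ we can write $[\![\rho F\rho]\!]=\int\omega F\,d\xi$, with $\omega=[\xi(1+\xi)]^aW$. We claim that, with $h=(d-1)/2$,

$$W={}_3F_2\big(\Delta,\Delta,h;\,2\Delta,\tfrac d2;\,-4\xi(1+\xi)\big).\tag{A2.1}$$

By the quadratic transformation of $\Omega_\Delta$, the average over a geodesic sphere is the operator

$$\sum_k\frac{[-4\xi(1+\xi)]^k}{k!\,(d/2)_k}\,D_0\cdots D_{k-1},\qquad D_j=j(j+h)-\tfrac14\nabla^2 .$$

For $\rho_p=(z/|\mathbf x|)^{2p}$,

$$D_j\rho_p=(p+j)(h+j-p)\rho_p+p^2\rho_{p+1},\qquad\int\rho_p\rho_{p'}\propto\frac{\Gamma(p+p'-h)}{\Gamma(p+p')} .$$

Induction on $k$ then gives

$$\int\rho_{p'}D_0\cdots D_{k-1}\rho_p\propto\frac{(p)_k(p')_k(h)_k\,\Gamma(p+p'-h)}{\Gamma(p+p'+k)} .$$

Setting $p=p'=\Delta$ proves (A2.1).

At $\Delta=a$, (A2.1) reduces to $d\omega/d\xi=a\xi^{a-1}(1+\xi)^{-a}$. Let $q=\xi/(1+\xi)$. In $d=4$, termwise differentiation of (A2.1) gives

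$$\omega=L,\qquad\partial_\Delta\omega=2L-2L^2-2\,{\rm Li}_2(q).$$

**The integrals $U$, $U_3$ and $V_s$.** At $\delta=0$ we integrate the two squares in $g^2$ by parts and expand the cross term in $q$:

$$U=\frac a{1-2e}\big[B(e,1-2e)+B(a,1-2e)\big]+2a\sum_{k\ge1}\frac{B(k,1-2e)}{k-e}.$$

The sum equals $\zeta_2+5\zeta_3e+O(e^2)$.

Let $\{F\}={\rm f.p.}\int g^2F\,d\xi={\rm f.p.}\int_0^1(1+q)^2q^{-2}F\,dq$. Then

$$\{L\}=2+2\zeta_2,\quad\{L^2\}=2+2\zeta_2+4\zeta_3,\quad\{{\rm Li}_2\}=1+2\zeta_3,\quad\{L\ln q\}=-1-2\zeta_3 .$$

It follows that

$$\partial_\delta U=\{\partial_\Delta\omega\}-2\int g\dot gL\,d\xi=(-2-12\zeta_3)-6(\zeta_2+\zeta_3).$$

Equations (A1.1) and (A1.3) give the form of $U_3$ in (6.5). Its finite part is

$$\hat U_3={\rm f.p.}\int_0^1dq\,L\Big[\frac{2\ln q+2L}{q^2}+2L+\frac{4\ln q+12L+4}q-\frac{4\ln q}{1-q}\Big]=6+6\zeta_2+24\zeta_3 .$$

Both $V$ and $V_s$ contain two propagators joined at $\mathbf x$. Since $g*g=-a\dot g$, their convolution behaves at small $\xi$ as its coincident value minus $a\xi^e/e$ times the source. The coincident values average to $U$ and to $b$ respectively. Equation (A1.1) then gives the pole terms in (6.5).

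In $d=4$, write $\mathbf y=|\mathbf y|\mathbf n$ and $P=|\mathbf y||\mathbf y'|/(\mathbf y-\mathbf y')^2$. A bar denotes reflection of $\mathbf y'$ in the surface. The integral (4.5) unfolds to two flat one-loop integrals, and

$$f=2+\ln P+\ln\bar P=2-\ln[\xi(1+\xi)]-2\ln(4n_4n_4').$$

Since $\rho=n_4^{2\Delta}$, the last term is generated by $\partial_\Delta$. Its average at fixed $\xi$ is $\partial_\Delta\omega-2\omega$; here we used $\langle\ln4n_4^2\rangle=-1$ on $S^3$. Therefore

$$\hat V_s=\{(2-\ln q)L+2\,{\rm Li}_2(q)\}=7+4\zeta_2+6\zeta_3 .$$

**The vertex correction $V$.** We use Gegenbauer expansions [23]. Let $\tau$ be the modulus of $\ln(|\mathbf y'|/|\mathbf y|)$, let $\theta$ be the angle between $\mathbf n$ and $\mathbf n'$, and put $\chi_k=\sin k\theta/\sin\theta$. Then $P=\sum_{k\ge1}\chi_k\exp(-k\tau)$. The integral over $\mathbf x$ unfolds to $\mathbb R^4$ and gives $\beta+\bar\beta$, where

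$$\beta=2\sum_k\chi_k\,\frac{1+k\tau}{k^2}\exp(-k\tau).$$

Unfolding $\mathbf y$ and $\mathbf y'$ as well, we obtain

$$\hat V={\rm f.p.}\;4\int_0^\infty d\tau\,\cosh\tau\,\big\langle P^2(\beta+\bar\beta)+2P\bar P\beta\big\rangle,\tag{A2.2}$$

where the brackets average $\mathbf n$ and $\mathbf n'$ over $S^3$.

Each term has at most one barred factor, so we may average that factor over the orientation of the surface. A reflection has character $k$ on the $k^2$ harmonics of degree $k-1$. The average therefore replaces $\bar\chi_k$ by $\chi_k/k$. We also need

$$\langle P^2\chi_k\rangle=\frac{k\exp(-k\tau)}{2\sinh\tau},\qquad\langle P\chi_j\chi_k\rangle=\frac{\exp(-|j-k|\tau)-\exp(-(j+k)\tau)}{2\sinh\tau}.$$

Put $p=\exp(-2\tau)$, and take all polylogarithms at $p$. The last term of (A2.2) converges and equals

$$4\int_0^1dp\Big(\frac1p+\frac2{1-p}\Big)\Big[{\rm Li}_3-\sum_{k>j\ge1}\frac{p^k}{k^2j}-\frac{\ln p}2\,{\rm Li}_2\Big]=4\Big(\frac54+\frac{17}4\Big)\zeta_4=22\zeta_4 .$$

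Cut off the first term at $\tau>\tau_0$ and put $\Lambda=-\ln2\tau_0$. It becomes

$$2\int dp\Big(\frac1p+\frac2{1-p}\Big)\Big[{\rm Li}_1+{\rm Li}_2-\frac{\ln p}2({\rm Li}_0+{\rm Li}_1)\Big]=2\Lambda^2+(2+4\zeta_2)\Lambda+2+\zeta_2-3\zeta_3 .\tag{A2.3}$$

It remains to convert this cutoff to $\xi>\xi_0$. Near coincident points the integrand is $(2-l+\beta_0)\,dl$, where

$$l=-\ln P,\qquad\beta_0=2\sum_k\frac{\chi_k(\vartheta)}{k^2},\qquad|n_4|=\sin\frac\vartheta2 .$$

The old cutoff lies at $l=-2\Lambda-\ln4c^2$, where $c$ is the radial direction cosine of $\mathbf y-\mathbf y'$. The new one lies at $l=\ln\xi_0+\ln4n_4^2$. Both $c$ and $n_4$ are components of independent uniform unit vectors.

The angle $\vartheta$ has weight $(1+\cos\vartheta)\,d\vartheta/\pi$ on $(0,\pi)$. With $\lambda=\ln4n_4^2$, Fourier expansion gives

$$\langle\lambda\rangle=-1,\qquad\langle\lambda^2\rangle=2+2\zeta_2,\qquad\langle\chi_k\rangle=1,\qquad\langle\chi_k\lambda\rangle=\frac1k-2\sum_{j\le k}\frac1j .$$

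Hence $\langle\beta_0\rangle=2\zeta_2$ and $\langle\beta_0\lambda\rangle=-6\zeta_3$. The region between the two cutoffs has finite part

$$-2\Lambda^2-(2+4\zeta_2)\Lambda+4+2\zeta_2+6\zeta_3 .$$

Adding this to (A2.3) and to $22\zeta_4$ gives $\hat V=6+3\zeta_2+3\zeta_3+22\zeta_4$.

## Appendix 3. Checks

**Infinite $n$.** The terms $t^2$ and $t^3$ cancel in (6.3) and (6.6), as the exact $n=\infty$ exponents require [13].

**Order $1/n$.** Ohno and Okabe [24] found the coefficient of $1/n$ in $\Delta$ for all $d$. For the special and ordinary transitions it is, respectively,

$$\frac{2(4-d)}{\Gamma(d-3)}\Big[\frac{(6-d)\Gamma(2d-6)}{d\,\Gamma(d-3)}+\frac1{\Gamma(5-d)}\Big],\qquad\frac{(4-d)\Gamma(2d-3)}{d\,\Gamma(d-2)\Gamma(d-1)} .$$

The $\epsilon^3$ terms of these are $-\frac{27}{16}+\frac38\sigma+(1-2\sigma)\zeta_2$. At order $\epsilon^3/n$, the fixed-point values of $t,\ s,\ ts,\ w$ have coefficients $-\frac{33}8,\ 0,\ 3,\ 1$. Equation (6.3) then reproduces both results.

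**A known integral.** For $\sigma=-1$, the first row of Table 2 reproduces the integral $\mathcal I_f$ in Eq. (3.23) of Ref. [7].

**The displacement operator.** At the ordinary transition the lowest singlet has dimension exactly $d$ [25], so that $\gamma=-2\delta$. For $\sigma=-1$, Eq. (A2.1) gives $W=(1+\xi)^{-2h}$. The ingredients of (4.6) are then

$$\frac r2=1-2e-\frac\delta3+e^2+\frac{55}9e\delta-\frac{28}9\delta^2+2\zeta_2\delta(\delta-2e),$$

$$b\big|_{\gamma=\delta=0}=\frac1e-\frac53+\Big(2\zeta_2-\frac{37}9\Big)e,\qquad U\big|_{\delta=0}=\frac1e-\frac{11}6+\Big(2\zeta_2-\frac{19}{12}\Big)e,$$

$$\hat V_s+\tfrac12\partial_\delta U=\tfrac{35}{36}-2\zeta_2,\qquad\hat U_3=\tfrac{23}{18}+2\zeta_2,\qquad\hat V=\zeta_2-\tfrac{43}{36}.$$

The coefficients of $s$, $ts$ and $w$ in $\gamma$ come out as $-\frac16$, $\frac{65}{24}-2\zeta_2$ and $\frac18$. These are exactly the values required by (6.4).

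This last check tests (3.4), (4.3) and (4.6), including their combinatorial weights and pole terms. It does not test the Neumann values of $U$, $\hat U_3$, $\hat V_s$ and $\hat V$ at this order, which rest on Appendix 2.
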